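\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{qst}[thm]{Question}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\title[Collapse of the radius of comparison]{Collapse of the radius of comparison under actions of nonamenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a simple separable unital infinite dimensional nuclear C*-algebra with stable rank one and finite radius of comparison. We prove that the reduced crossed product of $A$ by any pointwise outer action of a countable nonamenable exact group has strict comparison, whether or not $A$ does. For an arbitrary countable exact group, the radius of comparison of the crossed product is at most that of $A$. Both results hold more generally for uniformly McDuff algebras.
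\end{abstract}

\maketitle

\section{Introduction}

Strict comparison says that any gap between the ranks of two positive elements forces Cuntz subequivalence. Toms' radius of comparison \cite{Toms} records how large the gap must be when this fails. It vanishes on classifiable algebras and takes every positive value on algebras of Villadsen type. This paper is about what a crossed product does to this number.

Asadi-Vasfi, Hirshberg and Seth \cite{AHS} showed that an outer action of $\mathbb Z^d$ on a simple AH algebra of stable rank one can preserve the radius or lower it to any prescribed value. They asked whether an outer action of an amenable group can raise it \cite[Question 1.3]{AHS}. Upper bounds and regularity results for crossed products are known under Rokhlin type hypotheses \cite{AGP,ABMPS,ELNW}, and for amenable actions on simple nuclear $\mathcal Z$-stable algebras \cite{Gar}. For certain nonamenable groups, regularity has been obtained from selflessness \cite{Oz,Bell}. In particular, Gao, Junge, Kunnawalkam Elayavalli, Patchell and Robert treat approximately inner actions of groups with Ozawa's ping-pong property PHP \cite[Theorem 9.2]{GJKPR}. That property implies C*-simplicity.

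We show that, for exact groups, nonamenability alone destroys a finite radius of comparison. No Rokhlin type condition is imposed, and the action on the trace simplex is arbitrary.

\begin{thm}\label{thm:main}
Let $A$ be a simple separable unital C*-algebra which is uniformly McDuff and satisfies $\rc(A)<\infty$. Let $\alpha\colon G\to\Aut(A)$ be an action of a countable exact group, and suppose that $A\rtimes_{\alpha,r}G$ is simple.
\begin{enumerate}
\item If $G$ is not amenable, then $\rc(A\rtimes_{\alpha,r}G)=0$. The crossed product has strict comparison by traces and is pure. It has stable rank one if $A$ has an invariant tracial state, and is purely infinite otherwise.
\item In all cases, $\rc(A\rtimes_{\alpha,r}G)\le\rc(A)$.
\end{enumerate}
\end{thm}

\begin{rmk}
The crossed product is simple whenever $\alpha$ is pointwise outer \cite{Kis}. Radii are computed using traces, which gives the usual radius for exact algebras \cite{Haa}.

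The uniform McDuff property is recalled in Section~\ref{sec:prelim}. It does not imply strict comparison. By work of Fu \cite[Section 1.5]{Fu}, every simple separable unital infinite dimensional nuclear C*-algebra of stable rank one has it; see \cite{Vac,CETW} for the AH case. Stable rank one can be replaced by the assumption that the extreme traces form a nonempty compact finite dimensional space \cite{TWW}.

Thus (2) answers the question of \cite{AHS} negatively for a class containing all the algebras constructed there. By (1), the positive finite radii found there have no analogue for any nonamenable exact group, as long as the radius of $A$ is finite.
\end{rmk}

The theorem says nothing when $\rc(A)=\infty$, and it does not settle the question of \cite{AHS} for arbitrary simple algebras. In particular, we leave the following open.

\begin{qst}
Does Theorem~\ref{thm:main} hold for infinite dimensional exact algebras which are not uniformly McDuff?
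\end{qst}

The proof has three steps. Write $B=A\rtimes_{\alpha,r}G$. The first step is an elementary criterion: $B$ has $r$-comparison as soon as one fixed nonzero element lies below every element of rank greater than $r$.

The second step shows that an element of $B$ of rank greater than $\beta$ dominates an element of $M_\infty(A)$ of rank about $\beta/256$. For this we construct an element of $A$ which behaves like a free circular operator with respect to all traces at once. This is a uniform variant of Popa's free independence theorem \cite{Popa}, and the moments are counted as in Speicher's central limit theorem \cite{Spe}. Exactness of $G$ lets us lift the resulting inequality through the trace-kernel extension. The use of that extension goes back to Matui and Sato \cite{MS}; see \cite{Rob26} for another application of Popa's theorem to strict comparison.

Nonamenability enters in the third step. If $a\in M_\infty(A)_+$ has rank at least $c$, then a small element $e$ embeds in a direct sum of $m$ translates of $a$, where $m$ depends only on $c$ and $\rc(A)$. Folding these translates back onto $a$ creates cross terms. We average over many choices of translates, and Kesten's spectral gap makes the cross terms small in norm.

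Section~\ref{sec:prelim} contains the definitions and the first step. Sections~\ref{sec:constr} and~\ref{sec:coeff} contain the second. Section~\ref{sec:rc} contains the third and the proof of Theorem~\ref{thm:main}.

\begin{rmk}
Examples are easy to write down. If $G$ is exact and C*-simple, the theorem applies to the trivial action.

For outer actions, let $G$ be residually finite, with finite quotients $G_n$ whose kernels decrease to $\{1\}$. Form a Villadsen system over products of $2$-spheres whose $n$-th connecting map consists of $d_n$ coordinate projections and $|G_n|$ copies of one point evaluation. If $\sum_n|G_n|/d_n<\infty$ and the points are suitably dense, the limit is simple, has stable rank one, and has positive finite radius of comparison, as in \cite[Sections 3 and 4]{AHS}. Put $w_g^n=1_{d_n}\oplus\lambda_{G_n}(g)$, where $\lambda_{G_n}$ is the regular representation. The inner actions $\Ad(w_g^1\otimes\cdots\otimes w_g^n)$ are compatible. Their limit is pointwise outer, because it moves the central sequence given by one copy of the point evaluation at each stage.
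\end{rmk}

\section{Preliminaries}\label{sec:prelim}

Let $D$ be a unital C*-algebra and let $T(D)$ be its set of tracial states. Traces are extended to $D\otimes\cK$ without normalization, and $d_\sigma(a)=\lim_n\sigma(a^{1/n})$. We write $\lesssim$ for Cuntz subequivalence. We use the following standard facts about $a,b\in(D\otimes\cK)_+$ and $\ep>0$. The last is the almost algebraic order property \cite[Section 7]{RW}.
\begin{itemize}
\item[(C1)] $a+b\lesssim a\oplus b$ and $(a+b-\ep)_+\lesssim(a-\ep)_+\oplus b$.
\item[(C2)] If $a\le b+\ep1$, then $(a-\ep)_+\lesssim b$.
\item[(C3)] If $a\in D$, $b\in M_k(D)$ and $a\lesssim b$, then $(a-\ep)_+=w^*w$ for some $w\in\overline{bM_{k,1}(D)}$.
\item[(C4)] If $a\lesssim b$, there is $c\in(D\otimes\cK)_+$ with $(a-\ep)_+\oplus c\lesssim b\lesssim a\oplus c$.
\end{itemize}

\begin{dfn}
A simple unital C*-algebra $D$ has \emph{$r$-comparison} if $a\lesssim b$ whenever $a,b\in M_\infty(D)_+$, $b\ne0$, and $d_\sigma(a)+r<d_\sigma(b)$ for all $\sigma\in T(D)$. The infimum of all such $r\ge0$ is $\rc(D)$.
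\end{dfn}

We allow $T(D)=\varnothing$. In that case $r$-comparison means that $D$ is purely infinite.

\begin{lem}\label{lem:criterion}
Let $D$ be simple, unital and infinite dimensional, and let $r\ge0$. Suppose there is a nonzero $e\in D_+$ such that $e\lesssim b$ for every nonzero $b\in(D\otimes\cK)_+$ with $d_\sigma(b)>r$ for all $\sigma\in T(D)$. Then $D$ has $r$-comparison.
\end{lem}

\begin{proof}
Let $a,b\in M_k(D)_+$ be as in the definition. By simplicity, $1_k=\sum_{j=1}^nc_j^*ec_j$ for suitable rows $c_j$. Put $a_j=a^{1/2}c_j^*ec_ja^{1/2}$. Then $a=\sum_ja_j$ and $a_j\lesssim e$.

If $T(D)=\varnothing$, choose $n$ orthogonal nonzero positive elements in the hereditary subalgebra generated by $b$. Each dominates $e$, so $a\lesssim b$.

Otherwise, put $x_j=a_1+\dots+a_j$ and $x_0=0$. We show by induction that $x_j\lesssim b$. Suppose $x_{j-1}\lesssim b$, and let $\ep>0$. By (C4) there is $c$ with
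\[
(x_{j-1}-\ep)_+\oplus c\lesssim b\lesssim x_{j-1}\oplus c .
\]
Since $x_{j-1}\le a$, we have $d_\sigma(c)\ge d_\sigma(b)-d_\sigma(a)>r$ for all $\sigma$. Hence $a_j\lesssim e\lesssim c$, and (C1) gives $(x_j-\ep)_+\lesssim b$. As $\ep$ is arbitrary, $x_j\lesssim b$.
\end{proof}

Let $A$ be separable and unital with $T(A)\neq\varnothing$. Put
\[
\|a\|_{2,u}=\sup_{\tau\in T(A)}\tau(a^*a)^{1/2}.
\]
Fix a free ultrafilter $\omega$ on $\bN$. Let $A^\omega$ be the quotient of $\ell^\infty(A)$ by the sequences with $\lim_\omega\|a_n\|_{2,u}=0$. The \emph{limit traces} on $A^\omega$ are those of the form $(a_n)\mapsto\lim_\omega\tau_n(a_n)$, with $\tau_n\in T(A)$.

\begin{dfn}
The algebra $A$ is \emph{uniformly McDuff} if for every $n$ there is a unital copy of $M_n$ in $A^\omega\cap A'$.
\end{dfn}

By reindexing, this copy can be chosen to commute with any given separable subset of $A^\omega$; see \cite{CETW}. The property passes to matrix algebras and forces $A$ to be infinite dimensional. If $A$ is also simple, Glimm's lemma therefore provides nonzero positive elements whose ranks are uniformly as small as we like.

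For an action $\alpha$ of $G$ on $A$, we write $A[G]$ for the algebraic crossed product, $u_g$ for the canonical unitaries, and $E_0$ for the canonical expectation onto the coefficient algebra. The group $G$ is \emph{exact} if reduced crossed products by $G$ preserve short exact sequences \cite{KW}. Amenable groups are exact. Estimating pointwise in a regular representation gives
\begin{equation}\label{eq:dom}
\Big\|\sum_ja_ju_{g_j}\Big\|\le\max_j\|a_j\|\cdot\Big\|\sum_j\lambda(g_j)\Big\|
\end{equation}
in $A\rtimes_{\alpha,r}G$, where $\lambda$ is the left regular representation of $G$.

\section{Construction}\label{sec:constr}

In this section $A$ is separable, unital and uniformly McDuff, and $\alpha$ is any action of a countable group $G$. We first construct random unitaries whose crossing moments are small for every trace. We then combine their values into one element by means of central signs.

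\begin{ntn}\label{ntn:delta}
A \emph{monomial of degree $g$} is an element $W=au_g$. For a trace $\tau$ put $\|W\|_\tau=\tau(aa^*)^{1/2}$. Let $\cD$ be the set of convex combinations of the maps $\Ad(v)$, for unitaries $v\in A$, acting on the crossed product. Set
\[
\delta_\tau(W)=\inf_{T\in\cD}\|T(W)\|_\tau .
\]
The function $\tau\mapsto\delta_\tau(W)^2$ is an infimum of continuous affine functions, so it is concave and upper semicontinuous on $T(A)$. We call $W$ \emph{centered} if $\delta_\tau(W)=0$ for all $\tau\in T(A)$.
\end{ntn}

To compute $\delta_\tau$, fix $\tau$. Let $\tilde\tau$ be a convex combination of all the traces $\tau\circ\alpha_g$ with strictly positive coefficients, and let $Q=\pi_{\tilde\tau}(A)''$. The action extends to $Q$. Let $P=Q\rtimes G$ be the von Neumann crossed product. The state $\psi=\tilde\tau\circ E_0$ is faithful and normal, and its centralizer contains $Q$. So the unitaries of $Q$ act by conjugation as isometries for the norm $\psi(xx^*)^{1/2}$.

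The mean ergodic theorem now gives a conditional expectation
\[
E\colon P\to Q'\cap P
\]
which is a pointwise limit, in this norm, of averages of such conjugations. It preserves each $Qu_g$ and satisfies $E(ax)=E(xa)$ for $a\in Q$. On $Q$ it is the center-valued trace. By Kaplansky's density theorem the averages may be taken in $\cD$, and therefore
\begin{equation}\label{eq:deltaE}
\delta_{\tau\circ\alpha_g}(W)=\|E(W)\|_{\tau\circ\alpha_g}\qquad(g\in G).
\end{equation}
In particular, $W-T(W)$ is centered for every $T\in\cD$.

If $W_1,W_2,W_3$ are contractive monomials and $W_1$ has degree $g$, then
\begin{equation}\label{eq:min}
\|E(W_1E(W_2)W_3)\|_\tau\le\min\{\delta_{\tau\circ\alpha_g}(W_2),\ \delta_\tau(W_1W_3)\}.
\end{equation}
Indeed, $z=u_gE(W_2)u_g^*$ lies in $Q'\cap P$, so $W_1E(W_2)=zW_1$. The element on the left is thus $zz'$, where $z'=E(W_1W_3)$. Both $zz^*$ and $z'z'^*$ are central positive contractions in $Q$. Hence $\|zz'\|_\tau^2=\tau(zz^*z'z'^*)$, which is at most each of $\tau(zz^*)$ and $\tau(z'z'^*)$.

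\begin{lem}\label{lem:one}
Let $\mathcal W\subseteq A[G]$ be a finite set of contractive monomials, let $\tau\in T(A)$, and let $\ep>0$. There is a unitary $y\in A$ such that, for $\iota=\pm1$ and all $W_1,W_2,W_3\in\mathcal W$,
\begin{gather*}
\delta_\tau(W_1y^\iota W_3)<\ep,\qquad \delta_\tau(W_1y^\iota W_2y^\iota W_3)<\ep,\\
\delta_\tau(W_1y^\iota W_2y^{-\iota}W_3)<\min\{\delta_{\tau\circ\alpha_g}(W_2),\ \delta_\tau(W_1W_3)\}+\ep,
\end{gather*}
where $g$ is the degree of $W_1$.
\end{lem}

\begin{proof}
By \eqref{eq:deltaE}, the left sides extend to strong* continuous functions of a unitary $y\in Q$. By Kaplansky's theorem it is enough to find $y$ in $Q$.

Choose a random unitary $v\in Q$, taking finitely many values, such that
\[
\|\bE(vWv^*)-E(W)\|_{\tau\circ\alpha_g}<\ep/2
\]
for all $W\in\mathcal W$ and all degrees $g$ occurring in $\mathcal W$. Fix $d\in\bN$. Since $A$ is uniformly McDuff, $Q$ is of type $\mathrm{II}_1$ and contains approximately central unital copies of $M_d$. After a small perturbation of its values, we may therefore assume that $v$ commutes with projections $e_1,\dots,e_d\in Q$ satisfying $\sum_ae_a=1$ and $E(e_a)=1/d$.

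Let $w=\zeta v_1^*v_2$, where $v_1,v_2$ are copies of $v$, the scalar $\zeta$ is uniform on the fourth roots of unity, and all three are independent. For $\iota=\pm1$ we have $\bE(w^\iota)=0$ and $\bE(w^\iota Ww^\iota)=0$. Further averaging is contractive and fixes $E(W)$, so also
\begin{equation}\label{eq:w}
\|\bE(w^\iota Ww^{-\iota})-E(W)\|_{\tau\circ\alpha_g}<\ep/2 .
\end{equation}
Take independent copies $w_1,\dots,w_d$ of $w$, and put $y=\sum_aw_ae_a$. This is a unitary.

We claim that for contractive monomials $V,W,V'$ over $Q$, with $V$ of degree $g$,
\begin{equation}\label{eq:CS}
\|E(Ve_aWe_bV')\|_\tau^2\le d^{-1}\|e_aWe_b\|^2_{\tau\circ\alpha_g}.
\end{equation}
Write $V=v'u_g$, and put $Z=u_ge_aWe_b$ and $Z'=V'v'\alpha_g(e_a)$. Since $Z=\alpha_g(e_a)Z$, and elements of $Q$ can be cycled under $E$, the element on the left is $E(ZZ')$. Moreover $Z'^*Z'\le\alpha_g(e_a)$. The Cauchy--Schwarz inequality gives
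\[
E(ZZ')E(ZZ')^*\le\|E(Z'^*Z')\|\,E(ZZ^*)\le d^{-1}E(ZZ^*).
\]
Applying $\tau$ proves the claim.

For signs $\iota,\iota'$ write $E(W_1y^\iota W_2y^{\iota'}W_3)=\sum_{a,b}\xi_{ab}$, where
\[
\xi_{ab}=E(W_1w_a^\iota e_aW_2e_bw_b^{\iota'}W_3).
\]
By \eqref{eq:CS}, $\sum_{a,b}\|\xi_{ab}\|_\tau^2\le1/d$. Since the $w_a$ are independent and have mean zero, $\xi_{ab}$ and $\xi_{a'b'}$ are uncorrelated unless $\{a,b\}=\{a',b'\}$. So the sum has variance at most $2/d$ in $\|\cdot\|_\tau$. Its mean is
\[
E\Big(W_1\sum_ae_a\,\bE(w^\iota W_2w^{\iota'})\,e_a\,W_3\Big).
\]
This vanishes if $\iota'=\iota$. If $\iota'=-\iota$, it is within $\ep/2$ of $E(W_1E(W_2)W_3)$. This follows from \eqref{eq:w}, because $x\mapsto\sum_ae_axe_a$ is contractive and fixes $E(W_2)$.

In the same way, \eqref{eq:CS} with $W=1$ shows that $E(W_1y^\iota W_3)$ has mean zero and variance at most $1/d$. When $d$ is large, some outcome makes all of these finitely many random vectors lie within $\ep/2$ of their means. Now apply \eqref{eq:min}.
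\end{proof}

Fix a finite set $\mathcal F$ of contractive monomials and $L\in\bN$. A \emph{word} is a formal product of at most $L$ letters from $\mathcal F\cup\{y_1^{\pm1},y_2^{\pm1},\dots\}$ in which each index $j$ occurs at most twice. It is \emph{regular} if every index that occurs does so twice, with opposite exponents, and the resulting pairs do not cross. A word is \emph{negligible} if one of the following holds:
\begin{itemize}
\item it is not regular;
\item it is a single centered letter of $\mathcal F$;
\item it has a subword $y_j^{-1}Wy_j$ with $W\in\mathcal F$ centered.
\end{itemize}

\begin{lem}\label{lem:all}
For every $N\ge0$ and $\ep>0$ there are independent random unitaries $y_1,\dots,y_N\in A$, each taking finitely many values, such that $\bE\,\delta_\tau(W)^2<\ep$ for every negligible word $W$ in $y_1,\dots,y_N$ and every $\tau\in T(A)$.
\end{lem}

\begin{proof}
We use induction on $N$. For $N=0$ the negligible words are the centered letters, and there is nothing to prove. Let $N\ge1$, and let $C\ge1$ bound the number of words in $y_1,\dots,y_N$. Choose $y_1,\dots,y_{N-1}$ for the tolerance $\ep/(8C)$.

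For a unitary $y\in A$, let $F_y(\tau)$ be the sum of $\bE\,\delta_\tau(W)^2$ over the negligible words involving $y_N$, with $y$ substituted for $y_N$. We claim that for each $\tau$ there is $y$ with $F_y(\tau)<\ep$. Apply Lemma~\ref{lem:one}, with tolerance $(\ep/(8C))^{1/2}$, to the set of all values of all words in $y_1,\dots,y_{N-1}$, including the empty word. A word in which the index $N$ occurs once, or twice with the same exponent, contributes less than $\ep/(8C)$.

Any other negligible word involving $y_N$ has the form $W_1y_N^\iota W_2y_N^{-\iota}W_3$. At least one of $W_2$ and $W_1W_3$ is negligible. Indeed, if both are regular then so is the whole word, which must therefore contain a subword $y_j^{-1}Wy_j$ with $W$ centered. If $j=N$ then $W_2=W$, and otherwise this subword lies in one of $W_1,W_2,W_3$. The degree of $W_1$ is not random, and the induction hypothesis holds for all traces. So this word contributes less than $\ep/(2C)$. The claim follows.

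The functions $F_y$ are concave and upper semicontinuous on the compact convex set $T(A)$. Finitely many of the open sets $\{F_y<\ep\}$ cover $T(A)$. By the minimax theorem, some convex combination of the corresponding functions is less than $\ep$ everywhere. Use its coefficients as the law of $y_N$.
\end{proof}

\begin{ntn}\label{ntn:moments}
Let $(\mu_i)_{i\in I}$ be a finite probability vector and let $(t_i)_{i\in I}$ be contractions in $A$ or $A^\omega$. For $K\in A[G]$ put
\[
s=\sum_i\mu_i^{1/2}t_i,\qquad p=\sum_i\mu_it_i^*t_i,\qquad Y_K=s^*Ks-\sum_i\mu_it_i^*Kt_i .
\]
For $\mathbf i\in I^{2q}$ put
\[
K(\mathbf i)=(\mu_{i_1}\cdots\mu_{i_{2q}})^{1/2}\,(t_{i_1}^*Kt_{i_2})\cdots(t_{i_{2q-1}}^*Kt_{i_{2q}}).
\]
Then $Y_K^q$ is the sum of $K(\mathbf i)$ over the tuples with $i_{2k-1}\ne i_{2k}$ for all $k$.

Let $\mathcal N_q$ be the set of noncrossing pair partitions of $\{1,\dots,2q\}$ with no block of the form $\{2k-1,2k\}$. It has at most $4^q$ elements. For $\pi\in\mathcal N_q$, let $Z_{K,\pi}$ be the sum of $K(\mathbf i)$ over all tuples which are constant on each block of $\pi$.
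\end{ntn}

\begin{prp}\label{prp:constr}
Let $H\in A[G]$ be selfadjoint, let $T\in\cD$, let $c\in(0,1)$ be rational, and let $\nu\in\bN$. There is a family $(\mu_i,t_i)_{i\in I}$ as above, with $t_i\in A$, such that:
\begin{itemize}
\item[(a)] $\|p-p^2\|_{2,u}<1/\nu$ and $\|\sum_i\mu_it_it_i^*-c1\|_{2,u}<1/\nu$.
\item[(b)] Every coefficient $a_g$ of $\sum_i\mu_it_i^*(H-T(H))t_i$ satisfies $\|a_g\|_{2,u}<1/\nu$.
\item[(c)] For $K\in\{H,1\}$ and $q\le\nu$,
\[
\sup_{\tau\in T(A)}\Big|\tau\circ E_0\Big(Y_K^q-\sum_{\pi\in\mathcal N_q}Z_{K,\pi}\Big)\Big|<1/\nu .
\]
\end{itemize}
\end{prp}

\begin{proof}
These are finitely many strict inequalities for traces of polynomials in the translates of the $t_i$. So it suffices to find the $t_i$ in $A^\omega$, using limit traces, and then pass to a suitable coordinate of contractive representatives.

Let $\mathcal F$ consist of $1$ and the homogeneous components of $H$ and $H-T(H)$, rescaled to be contractions. The components of $H-T(H)$ are centered, and the set of them is closed under adjoints. Apply Lemma~\ref{lem:all} with $L=6\nu$, with $N$ large and $\ep$ small. All implied constants below depend only on $H$, $T$ and $\nu$.

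Write $c=l/n$. Let $I$ be the set of triples $i=(j,y,a)$, where $1\le j\le N$, where $y$ is a value of $y_j$, and where $1\le a\le n$. We call $j$ the \emph{level} of $i$. Put
\[
\mu_i=\frac{\operatorname{Prob}(y_j=y)}{Nn}\le\frac1N .
\]
Choose unital subalgebras $F_0\cong M_n$ and $F_i\cong M_2$, for $i\in I$, of $A^\omega\cap A'$, one after another, each commuting with all $G$-translates of the earlier ones. Then translates of distinct subalgebras commute. Choose anticommuting selfadjoint unitaries $z_i,z_i'\in F_i$. In $F_0$, let $p_0$ be a diagonal projection of rank $l$, let $U$ be the cyclic shift, and put $v_a=U^ap_0$. Define
\[
t_i=yv_az_i\qquad\text{for }i=(j,y,a).
\]
Then $t_i^*t_i=p_0$ and $\sum_i\mu_it_it_i^*=n^{-1}\sum_av_av_a^*=c1$. This proves (a).

Expand the expressions in (b) and (c) into homogeneous components, and move the central factors to the left. Apart from its weight and a bounded scalar, each term has the form $ZW$. Here $Z\in A^\omega\cap A'$ is a product of translates of the $v_a$, $v_a^*$ and $z_i$, and $W\in A[G]$ is the monomial obtained by deleting these factors. For a limit trace $\tau$ we have two facts.

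First,
\begin{equation}\label{eq:central}
|\tau\circ E_0(ZW)|\le\delta_{\tau|_A}(W).
\end{equation}
The left side vanishes unless $W\in A$. In that case $\tau(ZW)=\tau(Z\,T'(W))$ for all $T'\in\cD$, and the Cauchy--Schwarz inequality applies.

Second, $\tau\circ E_0(ZW)=0$ if some index $i$ occurs exactly once in the term. Indeed, $Z$ then contains exactly one translate $\alpha_g(z_i)$ of $z_i$. Conjugation by $\alpha_g(z_i')$ changes the sign of $Z$ and fixes $E_0(W)$.

We prove (c). Group the tuples in $Y_K^q$ by the partition of $\{1,\dots,2q\}$ into sets of positions with equal indices. Partitions with a singleton contribute zero. A partition with no singleton, and with a block of size at least three, has total weight at most
\[
\prod_{\text{blocks }S}\ \sum_i\mu_i^{|S|/2}\le N^{-1/2}.
\]
There remain the pair partitions $\pi$ with no block $\{2k-1,2k\}$. Among the tuples constant on the blocks of $\pi$, those in which two blocks have the same level have total weight at most $q^2/N$. So they may be included or omitted at a cost of $O(1/N)$. If $\pi$ is noncrossing, we include them and obtain $Z_{K,\pi}$.

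If $\pi$ has a crossing, we omit them. Once distinct levels are assigned to the blocks, summing over the remaining coordinates takes an expectation over the $y_j$, and $W$ is a negligible word. By \eqref{eq:central} and Lemma~\ref{lem:all}, the contribution of $\pi$ is $O(\ep^{1/2})$. Hence the quantity in (c) is $O(N^{-1/2}+\ep^{1/2})$.

For (b), let $W$ be a homogeneous component of $H-T(H)$. Then
\[
\Big\|\sum_i\mu_it_i^*Wt_i\Big\|_\tau^2=\sum_{i,i'}\mu_i\mu_{i'}\,\tau(t_i^*Wt_i\,t_{i'}^*W^*t_{i'}).
\]
Pairs of equal level have total weight $1/N$. Distinct levels $j,j'$ give the negligible word $y_j^{-1}Wy_j\,y_{j'}^{-1}W^*y_{j'}$. So the sum is $O(N^{-1}+\ep^{1/2})$. Both estimates are uniform in $\tau$, and the proposition follows.
\end{proof}

\section{Comparison with elements of $A$}\label{sec:coeff}

We keep the assumptions of Section~\ref{sec:constr}, assume in addition that $G$ is exact, and put $B=A\rtimes_{\alpha,r}G$.

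\begin{lem}\label{lem:lift}
Let $b\in B_+$ and $T\in\cD$ satisfy $\|T(b)-1\|<1/8$. Let $c\in(0,1)$ be rational with $c\|b\|<1/128$. Then there are positive contractions $p_\nu'\in A$ such that $(p_\nu'-3/4)_+\lesssim b$ in $B$ for all $\nu$, and
\[
\|p_\nu'-(p_\nu')^2\|_{2,u}\to0,\qquad\sup_{\tau\in T(A)}|\tau(p_\nu')-c|\to0 .
\]
\end{lem}

\begin{proof}
Choose $x\in A[G]$ such that $H=x^*x$ satisfies
\[
\|H-b\|\le\tfrac1{72},\qquad\|T(H)-1\|\le\tfrac18,\qquad c\|H\|\le\tfrac1{128}.
\]
Apply Proposition~\ref{prp:constr} for each $\nu$. The objects of Notation~\ref{ntn:moments} are now sequences indexed by $\nu$, and we usually omit this index.

Let $J\subseteq\ell^\infty(A)$ be the ideal of sequences with $\|a_\nu\|_{2,u}\to0$, and let $M=\ell^\infty(A)/J$. Since $G$ is exact, so is the sequence
\begin{equation}\label{eq:exact}
0\to J\rtimes_rG\to\ell^\infty(A)\rtimes_rG\to M\rtimes_rG\to0 .
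\end{equation}
We regard the middle algebra as a subalgebra of $\ell^\infty(B)$ and denote the quotient map by $Z\mapsto[Z]$. Ultrafilter limits of the functionals $Z\mapsto\tau_\nu\circ E_0(Z_\nu)$, with $\tau_\nu\in T(A)$, define states on $M\rtimes_rG$. They form a faithful family, because $E_0$ is faithful.

\emph{Step 1: moments.} Put $X_i=\mu_i^{1/2}xt_i$, and define completely positive maps coordinatewise by
\[
\Phi(Z)=\sum_iX_i^*ZX_i,\qquad\Psi(Z)=\sum_iX_iZX_i^* .
\]
They are bounded. Since $\sum_i\mu_i=1$, they preserve $\ell^\infty(A)[G]$ and $J[G]$. So they induce completely positive maps on $M\rtimes_rG$. By (a) and (b) of Proposition~\ref{prp:constr}, $[p]$ is a projection and
\begin{equation}\label{eq:cov}
\|[\Phi(1)]-[p]\|\le\tfrac18,\qquad[\Psi(1)]=c\,[xx^*].
\end{equation}
The induced maps therefore have norms at most $9/8$ and $1/128$, respectively.

We have $H(\mathbf i)=X_{i_1}^*X_{i_2}\cdots X_{i_{2q-1}}^*X_{i_{2q}}$. For $\pi\in\mathcal N_q$, the element $Z_{H,\pi}$ is thus built from $1$ by taking products and applying one map for each block. The map is $\Phi$ if the left end of the block is odd, and $\Psi$ if it is even. A block with odd left end $k$ is not $\{k,k+1\}$, so $k+1$ is the left end of another block. Hence at least half of the $q$ maps are $\Psi$, and
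\[
\|[Z_{H,\pi}]\|\le\big(\tfrac98\cdot\tfrac1{128}\big)^{q/2}=\big(\tfrac3{32}\big)^q .
\]
Similarly $\|[Z_{1,\pi}]\|\le1$. Proposition~\ref{prp:constr}(c) now gives, for every $q$,
\begin{equation}\label{eq:mom}
\limsup_\nu\sup_\tau|\tau\circ E_0(Y_H^q)|\le\big(\tfrac38\big)^q,\qquad
\limsup_\nu\sup_\tau|\tau(Y_1^q)|\le4^q .
\end{equation}

\emph{Step 2: truncation.} The sequence $s$ need not be bounded. However, $s^*s=p+Y_1$, so $\limsup_\nu\sup_\tau\tau(|s|^{2q})\le5^q$ for even $q$. Let $\tilde s=s\,\varphi(|s|)$, where $\varphi(t)=3/\max(3,t)$. Then $\|\tilde s\|\le3$. For $2q\ge k$,
\[
\tau(|s-\tilde s|^k)=\tau\big((|s|-3)_+^k\big)\le3^{k-2q}\,\tau(|s|^{2q}).
\]
Letting $\nu\to\infty$ and then $q\to\infty$, we see that $s-\tilde s\to0$ in $L^k(\tau)$, uniformly in $\tau$, for each $k$.

The number $\tau\circ E_0(Y_H^q)$ is a sum of a fixed number of traces of products. The factors are uniformly bounded elements of $A$ and translates of $s$ and $s^*$. By H\"older's inequality, the first estimate in \eqref{eq:mom} therefore remains true for
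\[
\tilde Y=\tilde s^*H\tilde s-\Phi(1)\in\ell^\infty(A)[G].
\]
Since our family of states is faithful, $\|[\tilde Y]\|\le3/8$. Together with \eqref{eq:cov} and $\|\tilde s^*(H-b)\tilde s\|\le1/8$, this gives
\[
[\tilde s^*b\tilde s]\ge[p]-\tfrac58 .
\]

\emph{Step 3: lifting.} By \eqref{eq:exact}, the negative part $z$ of $\tilde s^*b\tilde s-p+5/8$ belongs to $J\rtimes_rG$. An approximate unit of $J$ is one for $J\rtimes_rG$. So there is a positive contraction $f\in J$ with $\|(1-f)z(1-f)\|\le1/8$. Put $p'=(1-f)p(1-f)$. Then
\[
p'\le(1-f)\tilde s^*b\tilde s(1-f)+\tfrac34
\]
in $\ell^\infty(B)$. By (C2), $(p_\nu'-3/4)_+\lesssim b$ for every $\nu$. Since $[p']=[p]$, the remaining assertions follow from Proposition~\ref{prp:constr}(a).
\end{proof}

To apply the lemma, we use the following consequence of Robert's form \cite{Rob09} of the Cuntz--Pedersen comparison theorem \cite{CP}. Let $a,h$ be positive elements of a C*-algebra, and suppose that $\sigma(a)\le\sigma(h)$ for every lower semicontinuous trace $\sigma$ with values in $[0,\infty]$. Then for every $\ep>0$ there are elements $x_i$ such that $(a-\ep)_+=\sum_ix_i^*x_i$, with convergence in norm, and $\sum_ix_ix_i^*\le h$.

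\begin{prp}\label{prp:coeff}
Assume that $B$ is simple. Let $\beta>0$, and let $b\in(B\otimes\cK)_+$ be nonzero with $d_\sigma(b)>\beta$ for all $\sigma\in T(B)$. Let $t\in(0,\beta/256]$ be rational and let $\ep>0$. Then there is $a\in M_\infty(A)_+$ such that $a\lesssim b$ over $B$ and
\[
t-\ep<d_\tau\big((a-\tfrac18)_+\big)\le d_\tau(a)<t+\ep\qquad\text{for all }\tau\in T(A).
\]
\end{prp}

\begin{proof}
By compactness of $T(B)$, there is a nonzero positive contraction $h\in M_k(B)$, for some $k$, with $h\lesssim b$ and $\sigma(h)>\beta$ for all $\sigma\in T(B)$. A lower semicontinuous trace on a simple unital algebra is either bounded, or infinite on all nonzero positive elements. So the result just quoted applies to $\beta e_{11}$ and $h$, even if $T(B)=\varnothing$. Using the cut-down by $\beta/4$ and rescaling, we get columns $x_i\in M_{k,1}(B)$ with
\[
\sum_ix_i^*x_i=1,\qquad\sum_ix_ix_i^*\le\frac4{3\beta}\,h .
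\]
Choose $m>\max(k,t)$ with $\|\sum_{i\le m}x_i^*x_i-1\|<1/8$, adding zero columns if necessary. Put
\[
b'=m\,(x_i^*x_j)_{i,j\le m}\in M_m(B)=M_m(A)\rtimes_rG .
\]
Then $b'\lesssim h\lesssim b$ and $\|b'\|\le4m/(3\beta)$. Averaging $b'$ over a finite irreducible group of scalar unitaries in $M_m$ gives $1_m\otimes\sum_{i\le m}x_i^*x_i$. For $c=t/m$ we have $c\|b'\|\le1/192$. Thus Lemma~\ref{lem:lift} applies to $M_m(A)$, $b'$ and $c$.

The resulting elements $p_\nu'$ are asymptotically projections of normalized trace $c$. So for each $\theta\in(0,1)$, the ranks $d_\tau((p_\nu'-\theta)_+)$ converge to $mc=t$, uniformly in $\tau\in T(A)$. Take $a=(p_\nu'-3/4)_+$ with $\nu$ large.
\end{proof}

\section{Computation of the radius of comparison of $A\rtimes_{\alpha,r}G$}\label{sec:rc}

The next proposition is the only place where nonamenability is used. It needs neither exactness nor the McDuff property. The point is that $e$ does not depend on $a$.

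\begin{prp}\label{prp:kesten}
Let $A$ be simple, unital and infinite dimensional, with $T(A)\ne\varnothing$ and $\rc(A)<\infty$. Let $\alpha$ be an action of a nonamenable discrete group $G$ on $A$, and put $B=A\rtimes_{\alpha,r}G$. For every $c>0$ there is a nonzero $e\in A_+$ with the following property. If $a\in M_\infty(A)_+$ and $d_\tau(a)\ge c$ for all $\tau\in T(A)$, then $e\lesssim a$ over $B$.
\end{prp}

\begin{proof}
Fix $\rho>\rc(A)$ and $m\in\bN$ with $mc/2>\rho+1$. By Kesten's theorem \cite{Kes}, the average of $\lambda$ over some finite subset of $G$ has norm less than one. Taking a power, we get a finite family $(g_s)_{s\in S}$ in $G$, with repetitions allowed, such that
\[
R=\frac1{|S|}\sum_{s\in S}\lambda(g_s)\quad\text{satisfies}\quad\|R\|\le\frac1{4m}.
\]
List the $n=|S|^m$ tuples $(g_{s_1},\dots,g_{s_m})$ as $(h_{j,1},\dots,h_{j,m})$, for $j=1,\dots,n$. Then, for $l\ne l'$,
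\begin{equation}\label{eq:gap}
\Big\|\frac1n\sum_{j=1}^n\lambda(h_{j,l}^{-1}h_{j,l'})\Big\|=\|R^*R\|\le\frac1{16m^2}.
\end{equation}
Choose $e_0\in A_+$ of norm one with $d_\tau(e_0)\le c/(2mn)$ for all $\tau\in T(A)$. Put $e_1=(e_0-1/2)_+$ and $e=(e_0-3/4)_+$. Fix $\eta>0$ with $nm^2\eta^{1/2}\le1/16$.

Let $a\in M_k(A)_+$ be as in the statement. We construct columns $r_{j,l}\in\overline{aM_{k,1}(A)}$ such that
\begin{equation}\label{eq:columns}
\sum_{l=1}^m\alpha_{h_{j,l}}^{-1}(r_{j,l}^*r_{j,l})=e_1,\qquad\|r_{i,l}^*r_{j,l'}\|\le\eta^{1/2}\quad\text{for }i<j .
\end{equation}
Suppose this has been done for all indices less than $j$. Put
\[
x=\sum_{i<j}\sum_lr_{i,l}r_{i,l}^* .
\]
Each $r_{i,l}^*r_{i,l}$ is dominated by a translate of $e_1$, so $d_\tau(x)\le c/2$ for all $\tau$. Let $f=\min(x/\eta,1)$ and $a'=(1-f)a(1-f)$. Both belong to the hereditary subalgebra generated by $a$. Since $a\le2a'+2faf$, we have $d_\tau(a')\ge c/2$ for all $\tau$.

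It follows that $\bigoplus_l\alpha_{h_{j,l}}^{-1}(a')$ has rank greater than $\rho+1$ at every trace, so it dominates $e_0$ over $A$. By (C3) there are columns $r_{j,l}\in\overline{a'M_{k,1}(A)}$ satisfying the equation in \eqref{eq:columns}. They are contractions. Since $(x-\eta)_+(1-f)=0$, we have $(x-\eta)_+r_{j,l}=0$, and hence $r_{j,l}^*xr_{j,l}\le\eta$. This gives the inequality in \eqref{eq:columns} and completes the construction.

Now put
\[
v=n^{-1/2}\sum_{j,l}r_{j,l}u_{h_{j,l}}\in\overline{aM_{k,1}(B)},
\]
so that $v^*v\lesssim a$. We have
\[
v^*v=\frac1n\sum_{i,j,l,l'}\alpha_{h_{i,l}}^{-1}(r_{i,l}^*r_{j,l'})\,u_{h_{i,l}^{-1}h_{j,l'}} .
\]
The terms with $i=j$ and $l=l'$ add up to $e_1$. The terms with $i\ne j$ have total norm at most $nm^2\eta^{1/2}\le1/16$. For fixed $l\ne l'$, the sum of the terms with $i=j$ has norm at most $1/(16m^2)$, by \eqref{eq:dom} and \eqref{eq:gap}. Hence $\|v^*v-e_1\|\le1/8$. By (C2),
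\[
e=(e_1-\tfrac14)_+\lesssim v^*v\lesssim a .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $B=A\rtimes_{\alpha,r}G$.

We prove (1). Let $\gamma>0$ and choose a rational $t\in(0,\gamma/256]$. Let $e$ be given by Proposition~\ref{prp:kesten} for $c=t/2$. Suppose that $b\in(B\otimes\cK)_+$ is nonzero and that $d_\sigma(b)>\gamma$ for all $\sigma\in T(B)$. By Proposition~\ref{prp:coeff}, there is $a\in M_\infty(A)_+$ with $a\lesssim b$ and $d_\tau(a)\ge t/2$ for all $\tau\in T(A)$. So $e\lesssim b$. By Lemma~\ref{lem:criterion}, $B$ has $\gamma$-comparison. Since $\gamma$ is arbitrary, $\rc(B)=0$.

Because $B$ is simple and $T(B)$ is compact, this gives strict comparison by traces. A simple unital nonelementary algebra with strict comparison by traces is pure \cite[Corollary 2.5]{Thi}. The algebra $B$ has a tracial state exactly when $A$ has an invariant one. If it has none, $B$ is purely infinite, since $\rc(B)=0$. If it has one, $B$ is a stably finite simple pure algebra, and so has stable rank one by Lin's theorem \cite{Lin}.

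We prove (2). Let $r>\rc(A)$ and $\gamma>0$. Choose a nonzero $e\in A_+$ with $d_\tau(e)<\gamma$ for all $\tau\in T(A)$. Let $b\in(B\otimes\cK)_+$ be nonzero with $d_\sigma(b)>r+3\gamma$ for all $\sigma\in T(B)$. We claim that there is $a\in M_\infty(A)_+$ with
\[
a\lesssim b\qquad\text{and}\qquad d_\tau(a)>r+\gamma\quad\text{for all }\tau\in T(A).
\]
If $T(B)=\varnothing$, this follows from Proposition~\ref{prp:coeff}, in which $\beta$ may then be arbitrarily large.

Otherwise, choose a rational $t\in(0,\gamma/256]$, and then $n\in\bN$ and $\ep>0$ such that
\[
r+\gamma<n(t-\ep)<n(t+\ep)<r+2\gamma .
\]
Put $b_0=b$. Suppose that $j<n$ and that $d_\sigma(b_j)>r+3\gamma-j(t+\ep)$ for all $\sigma$. This lower bound exceeds $\gamma$, so Proposition~\ref{prp:coeff} gives an element $a_j\lesssim b_j$ for the parameters $t$ and $\ep$. By (C4) there is $b_{j+1}$ with
\[
(a_j-\tfrac18)_+\oplus b_{j+1}\lesssim b_j\lesssim a_j\oplus b_{j+1}.
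\]
Each $\sigma\in T(B)$ restricts to a tracial state on $A$. Hence $d_\sigma(b_{j+1})>r+3\gamma-(j+1)(t+\ep)$, and the construction continues. The element $a=\bigoplus_{j=0}^{n-1}(a_j-1/8)_+$ proves the claim.

Since $A$ has $r$-comparison, $e\lesssim a\lesssim b$. By Lemma~\ref{lem:criterion}, $\rc(B)\le r+3\gamma$. Letting $r\downarrow\rc(A)$ and $\gamma\downarrow0$ finishes the proof.
\end{proof}

\end{document}
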